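# A Short Proof for Euclidean Max-Cut in Streaming and Massively Parallel Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Euclidean max-cut, the input is a set $X$ of $n$ vectors in $\mathbb R^d$, and the goal is to split it in two so that the total distance between the sides is as large as possible. We give a short proof of the main results of Menand and Waingarten [MW25], in slightly stronger form:

- For $X\subseteq[\Delta]^d$, a dynamic streaming algorithm with $\mathrm{poly}(d\log\Delta/\varepsilon)$ space gives oracle access to a $(1+\varepsilon)$-approximate max-cut. It needs no random oracle.
- A fully scalable MPC algorithm finds such a cut in constantly many rounds and $O(nd)$ total space.

Both hold for every $\ell_p$ norm with $p\ge1$. The original proof simulates a sequential greedy algorithm and tracks it with a martingale. Here all points are assigned in one step. After adding a small quadratic penalty, each coordinate of the optimal fractional cut is a Lipschitz function of an average, and one sample estimates these averages. The sample comes from an ordinary $\ell_1$-sampler, recentered at the mean of $X$ after the stream ends.

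## 1 Introduction

The subject of this paper is finding a near-optimal cut of a high-dimensional dataset that is too large to store in one place. A cut of $X$ is a function $z\colon X\to\{-1,1\}$, and its value is the sum of the distances between points on opposite sides. In a dynamic geometric stream [I04], points of $[\Delta]^d$ are inserted and deleted. A small-space algorithm has no room to list a cut, so it is asked for an *oracle*: after the stream, given $x\in X$, it must report $z(x)$.

Frahling and Sohler [FS05] built such an oracle in space exponential in $d$. Chen, Jiang, and Krauthgamer [CJK23] estimated the optimal *value* in $\mathrm{poly}(d\log\Delta/\varepsilon)$ space and asked for an oracle of the same size. Menand and Waingarten [MW25] supplied one, together with an algorithm for massively parallel computation (MPC).

Their proof, the only one we know of, adapts the greedy algorithm of Mathieu and Schudy [MS08]. Points receive random activation timelines and masks, and the analysis follows a fictitious cut through time. For dynamic streams, the timelines are generated with the quadtree-based sampler of [CJK23]. This makes them correlated, and the analysis is carried out a second time.

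> Can a single sample be extended to a near-optimal cut in a single step, using only standard sketches?

We show that it can.

### 1.1 Our Contribution

The first theorem is the main result of [MW25], and it contains their insertion-only theorem as a special case. Its formal version is Theorem 7 in Section 4.

**Theorem 1 (Dynamic Streaming (Informal)).** *Oracle access to a $(1+\varepsilon)$-approximate max-cut in any $\ell_p$ norm can be provided after one pass over a dynamic stream, in $\mathrm{poly}(d\log\Delta/\varepsilon)$ space.*

The second is stated formally as Theorem 5 in Section 3. The version in [MW25] covers $p\in[1,2]$, with total space $O(nd)+n\cdot\mathrm{poly}(\log n/\varepsilon)$ for $p=2$.

**Theorem 2 (MPC (Informal)).** *A $(1+\varepsilon)$-approximate max-cut in any $\ell_p$ norm can be computed in $O(1)$ rounds of fully scalable MPC with $O(nd)$ total space.*

The proofs use three outside tools: Hoeffding's inequality, pairwise independent hashing, and linear sketches for $\ell_1$ estimation and $\ell_1$ sampling. They use no lemma of [MW25] or [CJK23], and no theorem about dense max-cut. As in [MW25], we bound space and rounds, while local computation includes an exhaustive search over short seeds. We have not optimized the polynomials.

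### 1.2 Technical Overview

Give each point a weight equal to its distance from the mean of $X$ plus the average of these distances. By the triangle inequality, a distance divided by the weights of its endpoints is bounded. After scaling, max-cut becomes the problem of minimizing $\mathbb E[K(x,x')z(x)z(x')]$, where $0\le K\le1$ and $x,x'$ are drawn in proportion to weight. Two challenges remain.

**Challenge #1: Extending a Sample.** It is natural to guess the sides of a few sampled points and let every other point choose its side greedily against them. This fails on the vertices of a regular simplex. All unsampled points see the same distances, so they all choose the same side. The trouble is that the greedy choice is discontinuous, and an arbitrarily small estimation error can move every point at once. The greedy algorithms of [GGR98, MS08, MW25] avoid this by assigning points in stages.

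We instead make the choice continuous. Allow fractional cuts $y\colon X\to[-1,1]$ and add the penalty $\frac1k\mathbb E[y(x)^2]$, which changes the objective by at most $1/k$. Optimality in each coordinate shows that a minimizer satisfies
$$y^*(x)=\operatorname{clip}\big(-k\cdot\mathbb E_{u}[K(x,u)\,y^*(u)]\big),$$
where $\operatorname{clip}$ truncates to $[-1,1]$. A sample of $k^4$ suitably signed points estimates the expectation to within $1/k^2$, and hence $y^*(x)$ to within $1/k$. We try all signs, keep those that do best on a second sample, and round with a hash function.

**Challenge #2: Sampling Under Deletions.** The weights depend on the mean $\mu$, which is known only at the end of the stream. However, the matrix with a row $x-\mu$ for each $x\in X$ is a linear combination of $d+1$ matrices that do not involve $\mu$. We sketch these separately and combine the sketches at the end. An $\ell_1$-sampler then picks a row in proportion to $\|x-\mu\|_1$, and one extra column supplies the additive term in the weight. Using $\ell_1$ in place of $\ell_p$ costs a factor $\mathrm{poly}(d)$ in the sample size.

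### 1.3 Related Work

Enumerating the sides of a small sample goes back to [V96, AKK99]. The closest predecessor of our assignment rule is that of Goldreich, Goldwasser, and Ron [GGR98] for dense graphs. They define a small family of locally computable cuts and choose among them with a fresh sample, an outline shared by [MW25] and this paper. Their family uses $O(1/\varepsilon)$ blocks of vertices, each with its own sample, and is analyzed by a hybrid argument. The penalty lets us dispense with the blocks and the hybrids. Our fixed-point equation is the quadratic analogue of the classical mean-field equation, in which entropy plays the role of the penalty (see, e.g., [JKM18]). Replacing an average by a few random signed terms is Maurey's empirical method [P81].

Rescaling a metric instance into a dense one is due to Fernandez de la Vega and Kenyon [FK01], who use weighted degrees. Weights built from the distance to the mean appear in lightweight coresets for $k$-means [BLK18]. Transforming a sketched matrix after the stream and then sampling its rows is an idea of Mahabadi, Razenshteyn, Woodruff, and Zhou [MRWZ20]. Similarly, [MW25] subtract a query point inside a norm sketch.

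Recently, Bender and Krauthgamer [BK26] and Bei and Wu [BW26] showed that $O(1/\varepsilon^2)$ sampled vertices suffice to estimate the value of dense max-cut. The former also recover a cut by a linear program over all vertices, but do not give an oracle.

## 2 Smoothed Greedy Assignment

Let $X$ be a dataset of $n$ points with a metric $\operatorname{dist}$. Copies of a point count as distinct elements at distance zero. With sums over ordered pairs, let $T=\sum_{x,x'}\operatorname{dist}(x,x')$. Following [MW25], we measure a cut by the distance it leaves uncut:
$$f(z)=\frac12\sum_{x,x'}\operatorname{dist}(x,x')\,\mathbf 1\{z(x)=z(x')\}=\frac T4+\frac14\sum_{x,x'}\operatorname{dist}(x,x')\,z(x)z(x').\tag{1}$$
Write $f^*$ for the minimum of $f$ over cuts. The formal guarantee in [MW25], and here, is a random cut $z$ with
$$\mathbb E[f(z)]\le f^*+\varepsilon T.\tag{2}$$
The value of $z$ is $T/2-f(z)$, and a uniformly random cut has expected value $T/4$. So (2) bounds the expected loss by a $4\varepsilon$ fraction of the max-cut. After rescaling $\varepsilon$, Markov's inequality gives a $(1+\varepsilon)$-approximation with probability $0.99$.

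**Definition 3 (Valid Radii).** A function $r\colon X\to\mathbb R_{\ge0}$ and a number $\rho>0$ are *$\kappa$-valid* if
$$\operatorname{dist}(x,x')\le r(x)+r(x')\ \text{ for all }x,x'\in X,\qquad\text{and}\qquad\frac1n\sum_x r(x)\le\rho\le\frac{\kappa T}{n^2}.$$
They define weights, a distribution on $X$, and a kernel:
$$w(x)=r(x)+\rho,\qquad\pi(x)=\frac{w(x)}{\sum_{x'}w(x')},\qquad K(x,x')=\frac{\rho\cdot\operatorname{dist}(x,x')}{w(x)\,w(x')}.$$

In both applications, $r(x)$ is a distance to the mean $\mu=\frac1n\sum_x x$. Since $x-\mu=\frac1n\sum_{x'}(x-x')$, every norm satisfies
$$\frac1n\sum_x\|x-\mu\|\le\frac1{n^2}\sum_{x,x'}\|x-x'\|.\tag{3}$$

### 2.1 The Select-Seed and Assign Sub-routines

Fix integers $k\ge1$ and $M\ge4k$, and set
$$m=k^4,\qquad N=4k^6,\qquad q=m+2N.$$
Let $\operatorname{clip}(t)=\max\{-1,\min\{1,t\}\}$. Both algorithms run the procedure in Figure 1. It uses only distances and the weights $w$, so it never needs the probabilities $\pi(x)$.

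> **Input.** A list of $q$ points, divided into *anchors* $u_1,\dots,u_m$ and *test pairs* $(a_1,b_1),\dots,(a_N,b_N)$, and a function $h\colon X\to[M]$.
>
> Each *seed* $\sigma\in\{-1,1\}^m$ defines the fractional cut
> $$y_\sigma(x)=\operatorname{clip}\Big(-\frac km\sum_{j=1}^m\sigma_jK(x,u_j)\Big).$$
>
> **Select-Seed.** Go through the seeds one at a time, and keep a minimizer $\hat\sigma$ of
> $$\widehat Q(\sigma)=\frac1N\sum_{i=1}^NK(a_i,b_i)\,y_\sigma(a_i)\,y_\sigma(b_i).$$
>
> **Assign$(x)$.** Output $1$ if $h(x)\le M\,(1+y_{\hat\sigma}(x))/2$, and $-1$ otherwise.

*Figure 1: The assignment procedure.*

### 2.2 Main Structural Theorem

**Theorem 4.** *Let $(r,\rho)$ be $\kappa$-valid, and run Figure 1 under the following conditions:*

- *The $q$ points are independent draws from $\pi$.*
- *The values $h(x)$ are uniform on $[M]$ and pairwise independent, and $h$ is independent of the $q$ points.*

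*Then the cut $z(x)=\mathrm{Assign}(x)$ satisfies*
$$\mathbb E[f(z)]\le f^*+\frac{8\kappa}{k}\,T.$$

The proof is in Section 5, after the two applications.

**Remark (Finite Precision).** The distances need not be computed exactly. Figure 1 may be run with any symmetric $[0,1]$-valued kernel that vanishes on the diagonal and is within $1/k$ of $K$, so $O(\log k)$ bits per value suffice. As shown in Section 5.1, the constant $8$ then becomes $10$. Our choices of $k$ allow for this.

## 3 Constant-Round Fully Scalable MPC Algorithm

In the MPC model, the input is spread arbitrarily over $\Theta(nd/s)$ machines. Each has $O(s)$ words of memory and sends and receives $O(s)$ words per round.

**Theorem 5.** *For every $\varepsilon\in(0,1)$, $p\ge1$ and $\alpha\in(0,1]$, there is a randomized MPC algorithm such that:*

- *Its input is a multi-set $X$ of $n$ points in $\mathbb R^d$, on machines with $s\ge dn^\alpha/\varepsilon^6$.*
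- *After $O(1/\alpha)$ rounds, every machine knows $z(x)$ for each of its points, where $z$ satisfies (2) in the $\ell_p$ metric.*

*The total space is $O(nd)$.*

**Proof.** Let $k=\lceil20/\varepsilon\rceil$ and $M=4k$, so that $q=O(1/\varepsilon^6)$. Arrange the machines in a tree of arity $\lceil n^\alpha\rceil$ and depth $O(1/\alpha)$.

1. Sum up the tree to find $n$ and $\mu$, and broadcast them. Let $r(x)=\|x-\mu\|_p$.
2. In the same way, compute and broadcast $\rho=\frac1n\sum_xr(x)$. If $\rho=0$, all points coincide and any cut is optimal. Otherwise $(r,\rho)$ is $1$-valid, by the triangle inequality and (3).
3. Working up the tree, each machine computes the total weight of its subtree and a list of $q$ independent samples from the subtree, each proportional to $w$. To do so, it treats its own points as one more child. For each $j\in[q]$ independently, it picks a child in proportion to total weight and copies that child's $j$-th sample. By induction, the root obtains $q$ independent draws from $\pi$.
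4. The root runs Select-Seed and broadcasts the anchors and $\hat\sigma$. For each of its points $x$, a machine draws an independent uniform $h(x)\in[M]$ and runs Assign$(x)$.

Theorem 4 gives (2). There are $O(1)$ passes over the tree, and each message has $O(qd)$ words. A machine therefore handles $O(qdn^\alpha)=O(s)$ words besides its input. ∎

**Remark (Word Size).** If the coordinates are word-size integers, then $n(x-\mu)$ is an integer vector. We may take $n\,r(x)$ to be an integer between its norm and twice its norm. The radii are then $2$-valid and all weights are multiples of $1/n^2$, so every number fits in $O(1)$ words. The error is at most $10\cdot2T/k\le\varepsilon T$.

## 4 Dynamic Streaming Algorithm

We use the following standard sketches for integer vectors.

**Lemma 6 ($\ell_1$ Sketches [KNW10, JST11]).** *For $D,U\in\mathbb N$ and $\delta\in(0,1)$, there is a random integer linear map $L$ on $\mathbb Z^D$ with the following properties. The map $L$ and a sketch $Lv$ of any $v\in\{-U,\dots,U\}^D$ can be stored and updated in $\mathrm{poly}(\log(DU)/\delta)$ bits. For each fixed nonzero such $v$, one can compute from $L$ and $Lv$, in the same space:*

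- *An **estimate** that lies in $[\,\|v\|_1,\,2\|v\|_1]$ with probability at least $1-\delta$.*
- *A **sample** in $[D]\cup\{\bot\}$ whose distribution is within total variation distance $\delta$ of the distribution $i\mapsto|v_i|/\|v\|_1$.*

These are Lemma 2 and Theorem 1 of [JST11] for the $\ell_1$ norm. The sampler there has relative error $O(\delta)$, failure probability $\delta$, and an additive error inverse polynomial in the dimension, for polynomially bounded entries. Padding $v$ with zeros to dimension $\mathrm{poly}(DU/\delta)$ and rescaling $\delta$ gives the form above.

**Theorem 7 (Max-Cut in Dynamic Streams).** *For every $p\ge1$, $d,\Delta\in\mathbb N$ and $\varepsilon\in(0,1)$, there is a randomized one-pass algorithm such that:*

- ***Maintenance:** It processes a set $X\subseteq[\Delta]^d$, given by insertions and deletions, in $\mathrm{poly}(d\log\Delta/\varepsilon)$ bits, including all its randomness.*
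- ***Query:** After the stream, given $x\in[\Delta]^d$, it outputs $z(x)\in\{-1,1\}$.*

*The resulting cut of $X$ satisfies (2) in the $\ell_p$ metric.*

### 4.1 Description of the Algorithm

Let $k=\lceil60d/\varepsilon\rceil$, and let $M$ be the least power of two that is at least $4k$. Set $\delta=\varepsilon/(q+1)$ and $U=3d\Delta^{d+1}$.

We consider matrices with rows indexed by $[\Delta]^d$ and columns by $\{0,\dots,d\}$, viewed as vectors of dimension $D=(d+1)\Delta^d$. In all of them, rows outside $X$ are zero. For $x\in X$, row $x$ is
$$(0,x)\ \text{ in }A,\qquad\text{the unit vector }e_i\ \text{ in }B_i\ \ (0\le i\le d),\qquad\big(c,\ n(x-\mu)\big)\ \text{ in }V_c\ \ (c\in\mathbb Z).$$
The vector $n\mu=\sum_xx$ has integer entries, and
$$V_c=nA+cB_0-\sum_{i=1}^d(n\mu_i)\,B_i.\tag{4}$$

**Maintenance and Updates.** Draw independent maps $L_0,\dots,L_q$ from Lemma 6 and a pairwise independent hash function $h\colon[\Delta]^d\to[M]$. Maintain $n$, the sum $n\mu$, and the sketches $L_jA,L_jB_0,\dots,L_jB_d$ for every $j$. Inserting or deleting $x$ changes only row $x$ of each matrix, by an amount determined by $x$. By (4) and linearity, we can form $L_jV_c$ after the stream for any $c$ we choose.

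**Preprocessing and Queries.** If $n\le1$, any cut is optimal. Otherwise:

1. From $L_0V_0$, compute an estimate $\Lambda$ of $\|V_0\|_1$. Set $c=\lceil\Lambda/n\rceil$, $\rho=c/n$, and $r(x)=\|x-\mu\|_1$.
2. For each $j\in[q]$, use $L_jV_c$ to sample an entry $(x,i)$ of $V_c$. Its row index $x$ is the $j$-th point of the list.
3. Run Select-Seed on this list, with $\operatorname{dist}$ the $\ell_p$ distance. Answer each query $x$ with Assign$(x)$.

If $c\notin[1,U]$ or some sample is $\bot$, answer $1$ to all queries instead.

### 4.2 Proof of Theorem 7

**Space Complexity.** We have $q=O((d/\varepsilon)^6)$ and, for $\Delta\ge2$, $\log(DU)=O(d\log\Delta)$. So the $(q+1)(d+2)$ sketches take $\mathrm{poly}(d\log\Delta/\varepsilon)$ bits. (Counters can be kept modulo an integer exceeding their final range, so intermediate multiplicities do not matter.) The function $h$ takes $O(d\log\Delta+\log k)$ bits. Select-Seed stores the $q$ points, the current seed, and the best seed so far.

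**Correctness.** Let $R=\sum_{x\in X}r(x)$, so that $\|V_0\|_1=nR$. Two distinct grid points are at $\ell_1$ distance at least $1$, so $1\le R\le nd\Delta$. The entries of $V_0$ are at most $n\Delta\le U$ in absolute value. Thus, with probability at least $1-\delta$, we have $nR\le\Lambda\le2nR$, and hence
$$R\le c\le3R\le U.$$
Fix any $L_0$ for which this holds. This fixes $V_c$, independently of $L_1,\dots,L_q$ and $h$.

The pair $(r,\rho)$ is $3d$-valid. Indeed, $\|x-x'\|_p\le\|x-x'\|_1\le r(x)+r(x')$. Also, (3) and $\|\cdot\|_1\le d\,\|\cdot\|_p$ give
$$\frac Rn\le\rho\le\frac{3R}n\le\frac{3dT}{n^2}.$$

For $x\in X$, row $x$ of $V_c$ has $\ell_1$ norm $c+n\,r(x)=n\,w(x)$. The row index of an exact $\ell_1$ sample therefore has distribution $\pi$. With exact samples, Theorem 4 and the remark after it bound the expected error by $10\cdot3d\,T/k\le\varepsilon T/2$.

The actual samples are independent, so their joint distribution is within total variation distance $q\delta$ of the exact one. Every cut has $0\le f(z)-f^*\le T/2$. Accounting for this distance and for the failure of $L_0$,
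$$\mathbb E[f(z)]-f^*\le\frac{\varepsilon T}2+(q+1)\,\delta\cdot\frac T2=\varepsilon T.\qquad∎$$

## 5 Proof of Theorem 4

The kernel $K$ is symmetric and vanishes on the diagonal. It takes values in $[0,1]$, because
$$w(x)\,w(x')\ge\rho\,\big(r(x)+r(x')\big)\ge\rho\cdot\operatorname{dist}(x,x').$$
For $y\colon X\to[-1,1]$, define
$$Q(y)=\sum_{x,x'}\pi(x)\pi(x')K(x,x')\,y(x)y(x')\in[-1,1],$$
and let $Q^*$ be the minimum of $Q$ over cuts. Changing the two factors $y(x)$ and $y(x')$ one at a time shows that
$$|Q(y)-Q(y')|\le2\sum_x\pi(x)\,|y(x)-y'(x)|\qquad\text{for all }y,y'\colon X\to[-1,1].\tag{5}$$

**Lemma 8 (Main Lemma).** *Over the draw of the anchors, $\ \mathbb E\big[\min_\sigma Q(y_\sigma)\big]\le Q^*+3/k$.*

### 5.1 Proof of Theorem 4 assuming Lemma 8

**Selecting the seed.** Fix the anchors. For each $\sigma$, the score $\widehat Q(\sigma)$ is an average of $N$ independent variables in $[-1,1]$ with mean $Q(y_\sigma)$. By Hoeffding's inequality and a union bound, all $2^m$ scores are within $1/k$ of their means, except with probability at most
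$$2^m\cdot2e^{-N/(2k^2)}=2\,(2/e^2)^m\le2\cdot3^{-m}\le1/k.$$
The gap $Q(y_{\hat\sigma})-\min_\sigma Q(y_\sigma)$ is at most $2/k$ when they are, and at most $2$ always. Its expectation is thus at most $4/k$, and Lemma 8 gives $\mathbb E[Q(y_{\hat\sigma})]\le Q^*+7/k$.

**Rounding.** Fix all $q$ points, and let $\bar y(x)=\mathbb E_h[z(x)]$. Since $h(x)$ is uniform on $[M]$, we have $|\bar y(x)-y_{\hat\sigma}(x)|\le2/M$. Pairwise independence and $K(x,x)=0$ give $\mathbb E_h[Q(z)]=Q(\bar y)$, which is at most $Q(y_{\hat\sigma})+4/M$ by (5). As $M\ge4k$,
$$\mathbb E[Q(z)]\le Q^*+8/k.\tag{6}$$

**Returning to distances.** Let $W=\sum_xw(x)$. Since $\pi(x)\pi(x')K(x,x')=\rho\cdot\operatorname{dist}(x,x')/W^2$, equation (1) reads
$$f(z)=\frac T4+\frac{W^2}{4\rho}\,Q(z).$$
Validity gives $W\le2n\rho$, so $W^2/(4\rho)\le n^2\rho\le\kappa T$. Hence $f(z)-f^*\le\kappa T\,(Q(z)-Q^*)$ for every cut, and (6) proves the theorem. ∎

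The proof of (6), including Lemma 8, uses only that $K$ is symmetric, $[0,1]$-valued, and zero on the diagonal. So (6) also holds for an approximate kernel with these properties. An entrywise error of $1/k$ changes each of $Q(z)$ and $Q^*$ by at most $1/k$, which justifies the remark after Theorem 4.

### 5.2 Proof of Lemma 8

Let $y^*$ minimize the continuous function
$$F(y)=Q(y)+\frac1k\sum_x\pi(x)\,y(x)^2$$
over the cube $[-1,1]^X$. Comparing with an optimal cut gives $Q(y^*)\le F(y^*)\le Q^*+1/k$.

Let $g(x)=\sum_u\pi(u)K(x,u)\,y^*(u)$. Fix $x$, and replace the single coordinate $y^*(x)$ by a variable $t$. Because $K$ is symmetric and $K(x,x)=0$, the function $F$ becomes $\pi(x)\big(2g(x)\,t+t^2/k\big)$ plus a constant. As $\pi(x)>0$, this parabola has the unique minimizer $\operatorname{clip}(-k\,g(x))$ on $[-1,1]$. Therefore
$$y^*(x)=\operatorname{clip}(-k\,g(x))\qquad\text{for every }x\in X.$$

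For the analysis, draw a random seed: given the anchors, choose the signs $\sigma_j$ independently with means $y^*(u_j)$. Since $y^*$ does not depend on the anchors, for each fixed $x$ the $m$ terms $\sigma_jK(x,u_j)$ are independent, lie in $[-1,1]$, and have mean $g(x)$. Their average thus has variance at most $1/m$. As $\operatorname{clip}$ is $1$-Lipschitz,
$$\mathbb E\,\big|y_\sigma(x)-y^*(x)\big|\le k\cdot\mathbb E\,\Big|\frac1m\sum_{j=1}^m\sigma_jK(x,u_j)-g(x)\Big|\le\frac k{\sqrt m}=\frac1k.$$
By (5), $\mathbb E[Q(y_\sigma)]\le Q(y^*)+2/k\le Q^*+3/k$. The best seed does at least as well as this random one. ∎

## References

- **[AKK99]** S. Arora, D. Karger, and M. Karpinski. Polynomial time approximation schemes for dense instances of NP-hard problems. *JCSS*, 1999.
- **[BK26]** I. Bender and R. Krauthgamer. Optimal sample complexity for Max-Cut. arXiv:2611.03205, 2026.
- **[BLK18]** O. Bachem, M. Lucic, and A. Krause. Scalable $k$-means clustering via lightweight coresets. *KDD*, 2018.
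- **[BW26]** X. Bei and W. Wu. The optimizer's windfall: Bounding hindsight gain under random restrictions. arXiv:2611.03468, 2026.
- **[CJK23]** X. Chen, S. H.-C. Jiang, and R. Krauthgamer. Streaming Euclidean Max-Cut: Dimension vs data reduction. *STOC*, 2023.
- **[FK01]** W. Fernandez de la Vega and C. Kenyon. A randomized approximation scheme for metric MAX-CUT. *JCSS*, 2001.
- **[FS05]** G. Frahling and C. Sohler. Coresets in dynamic geometric data streams. *STOC*, 2005.
- **[GGR98]** O. Goldreich, S. Goldwasser, and D. Ron. Property testing and its connection to learning and approximation. *JACM*, 1998.
- **[I04]** P. Indyk. Algorithms for dynamic geometric problems over data streams. *STOC*, 2004.
- **[JKM18]** V. Jain, F. Koehler, and E. Mossel. The mean-field approximation: Information inequalities, algorithms, and complexity. *COLT*, 2018.
- **[JST11]** H. Jowhari, M. Sağlam, and G. Tardos. Tight bounds for $L_p$ samplers, finding duplicates in streams, and related problems. *PODS*, 2011. Numbering follows arXiv:1012.4889.
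- **[KNW10]** D. Kane, J. Nelson, and D. Woodruff. On the exact space complexity of sketching and streaming small norms. *SODA*, 2010.
- **[MRWZ20]** S. Mahabadi, I. Razenshteyn, D. Woodruff, and S. Zhou. Non-adaptive adaptive sampling on turnstile streams. *STOC*, 2020.
- **[MS08]** C. Mathieu and W. Schudy. Yet another algorithm for dense max cut: Go greedy. *SODA*, 2008.
- **[MW25]** N. Menand and E. Waingarten. Streaming and massively parallel algorithms for Euclidean Max-Cut. arXiv:2503.14362, 2025.
- **[P81]** G. Pisier. Remarques sur un résultat non publié de B. Maurey. *Séminaire d'Analyse Fonctionnelle*, 1980–1981.
- **[V96]** W. Fernandez de la Vega. MAX-CUT has a randomized approximation scheme in dense graphs. *Random Structures & Algorithms*, 1996.
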